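\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\co{\colon}
\def\CFKUV{\mathit{CFK}_{\cR}}
\def\HFKhat{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[Concordance homomorphisms from spectral sequences]{The concordance homomorphisms $\varphi_j$ from a pair of spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
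We give a short construction of the integer-valued concordance homomorphisms $\varphi_j$ of Dai-Hom-Stoffregen-Truong, and reprove that together they map the smooth concordance group onto a free abelian group of infinite rank. We rescale one differential in a Bockstein spectral sequence and apply the Hopf trace formula. Neither the classification of knot-like complexes nor the shift homomorphisms are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The knot Floer complex of Ozsv\'ath-Szab\'o \cite{OSknots} and J.~Rasmussen \cite{Rasmussen} is the source of many homomorphisms on the smooth knot concordance group $\cC$. Dai-Hom-Stoffregen-Truong \cite{DHST} extracted infinitely many of them from the version of this complex over the ring $\cR = \F[U,V]/(UV)$. This note gives a short proof of their main theorem:

\begin{theorem}[{\cite[Theorem 1.1]{DHST}}]\label{thm:main}
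The invariants $\varphi_j$, for $j \in \N$, are homomorphisms $\cC \to \Z$, and they assemble to a surjection
\[ \bigoplus_{j=1}^\infty \varphi_j \co \cC \to \bigoplus_{j=1}^\infty \Z. \]
Consequently each $\varphi_j$ is surjective, and the family is linearly independent.
\end{theorem}

The original argument has two long steps. The first shows that every knot-like complex is locally equivalent to a unique standard complex, so that $\varphi_j$ can be defined by counting arrows in that representative \cite[Sections 3--6]{DHST}. The second proves that this count is additive, by showing that certain operations which lengthen arrows respect tensor products \cite[Section 7]{DHST}.

We instead define $\varphi_j$ on an arbitrary knot-like complex, by a formula from which invariance and additivity follow formally. The terms in the next statement are recalled in Section~\ref{sec:background}.

\begin{theorem}\label{thm:homs}
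To each knot-like complex $C$ and each $j \in \N$ one can assign an integer $\varphi_j(C)$ so that:
\begin{enumerate}
\item\label{it:inv} If $C$ and $C'$ are locally equivalent, then $\varphi_j(C) = \varphi_j(C')$.
\item\label{it:add} $\varphi_j(C \otimes_\cR C') = \varphi_j(C) + \varphi_j(C')$.
\item\label{it:finite} $\varphi_j(C) = 0$ unless $\F[U]/(U^j)$ is a direct summand of $H_*(C/V)$.
\item\label{it:count} If $C$ is the standard complex $C(a_1, \dots, a_n)$, then
\[ \varphi_j(C) = \#\{ i \text{ odd} \mid a_i = j \} - \#\{ i \text{ odd} \mid a_i = -j \}. \]
\end{enumerate}
\end{theorem}

\noindent
The formula in \eqref{it:count}, applied to a standard representative, is the definition of $\varphi_j$ in \cite[Definition 7.1]{DHST}. By \eqref{it:inv} and \eqref{it:count}, our invariants are therefore the same as theirs. In particular, Theorem~\ref{thm:homs} also recovers their result that $\varphi_j$ is a homomorphism on the whole local equivalence group \cite[Theorem 7.2]{DHST}. The existence of standard representatives is needed for the old definition but not for the new one, and we neither use nor reprove it.

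\subsection{Description of $\varphi_j$}
The horizontal and vertical arrows of the knot Floer complex give two spectral sequences starting at $\HFKhat(K)$. The $r$th differential of each records the arrows of length $r$, and each has a one-dimensional limit. Extend scalars to the field $\F(t)$, and call the resulting structure $X$. Let $X^t$ be the same structure with the $j$th horizontal differential multiplied by $t$.

We show that there is a map $X^t \to X$ which respects both spectral sequences and acts by $1$ on the vertical limit. It acts on the horizontal limit by some rational function of $t$. The trace formula shows that this function is nonzero and independent of the map. Its degree is $\varphi_j(K)$.

\begin{example}
The complex of the right-handed trefoil has generators $x_0, x_1, x_2$ with $\partial x_1 = U x_0 + V x_2$. The vertical limit is spanned by $x_0$ and the horizontal limit by $x_2$. For $j=1$, one may take the map $x_0 \mapsto x_0$, $x_1 \mapsto t x_1$, $x_2 \mapsto t x_2$. Thus $\varphi_1 = 1$.
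\end{example}

\subsection{Remarks}
The strategy of \cite{DHST} is extended to other rings in \cite{DHSThomconc}, and its first step now has several other treatments. Hanselman-Watson \cite{HW} identify the standard representative with a component of an immersed multicurve; see \cite{Hanselman} for a survey. Popovi\'c \cite{Popovic} decomposes the entire complex over $\cR$. Most recently, Lipshitz \cite{Lipshitz} adapts the strategy of \cite{DHST} to Khovanov homology, and along the way gives a short new proof of the classification. These approaches pass through a normal form for local equivalence classes. The point of the present note is that no normal form is needed.

Several of our ingredients have ancestors in earlier work. Lemma~\ref{lem:compare} is the analogue for spectral sequences of the total order of Hom \cite{Hom} and \cite[Section 3.2]{DHST}. The nonvanishing statement in Lemma~\ref{lem:ratio} is the analogue of \cite[Lemma 6.9]{DHST}, which is deduced there from the classification. The idea of altering arrows according to their length, and then comparing the two towers, comes from the shift maps of \cite[Section 7.2]{DHST}. The almost chain maps used there, like our morphisms, retain only leading-order terms. Juh\'asz-Marengon \cite{JM} showed that a concordance induces a morphism of the spectral sequence starting at $\HFKhat$. The Bockstein spectral sequence and the Hopf trace formula are classical. What we add is the rescaling $X \mapsto X^t$, which needs no basis and commutes with tensor products exactly, together with the use of the trace to extract an invariant from it.

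\subsection*{Organization}
Section~\ref{sec:background} lists the three facts about knot Floer homology that we need. Section~\ref{sec:ss} contains the linear algebra. In Section~\ref{sec:homs} we define $\varphi_j$ and prove Theorems~\ref{thm:homs} and~\ref{thm:main}.

We write $\F$ for the field with two elements and $\N$ for the positive integers.

\section{Background on knot Floer complexes}\label{sec:background}

The following terminology is taken from \cite[Sections 3 and 4]{DHST}.

\begin{definition}
A \emph{knot-like complex} is a finitely generated free $\cR$-module $C$ with an $\cR$-linear differential, such that $H_*(C/V)$ has rank one over $\F[U]$ and $H_*(C/U)$ has rank one over $\F[V]$. An $\cR$-linear chain map $C \to C'$ is \emph{local} if it induces an isomorphism
\[ H_*(C/U)/\text{torsion} \to H_*(C'/U)/\text{torsion}. \]
Two knot-like complexes are \emph{locally equivalent} if there are local maps between them in both directions.
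\end{definition}

\noindent
In \cite{DHST}, complexes and maps must also satisfy grading conditions. We have no use for these, and dropping them only makes Theorem~\ref{thm:homs} more general. By the K\"unneth formula, a tensor product of knot-like complexes is knot-like.

\begin{definition}
Let $n \geq 0$ be even, and let $a_1, \dots, a_n$ be nonzero integers. The \emph{standard complex} $C(a_1, \dots, a_n)$ has basis $x_0, \dots, x_n$. For each $1 \leq i \leq n$ it has one arrow of length $|a_i|$, which points from $x_i$ to $x_{i-1}$ when $a_i > 0$ and in the opposite direction when $a_i < 0$. This arrow is \emph{horizontal} for odd $i$ and \emph{vertical} for even $i$. An arrow of length $r$ from $x$ to $y$ contributes $U^r y$ to $\partial x$ if it is horizontal, and $V^r y$ if it is vertical.
\end{definition}

Let $\CFKUV(K)$ denote the knot Floer complex over $\cR$ of a knot $K \subset S^3$. The next three theorems are all that we use about it.

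\begin{theorem}[\cite{OSknots, Rasmussen}]\label{thm:kunneth}
The complex $\CFKUV(K)$ is knot-like, its homotopy type depends only on $K$, and
\[ \CFKUV(K \# K') \simeq \CFKUV(K) \otimes_\cR \CFKUV(K'). \]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Zemke}; see also \cite[Theorem 2]{Hom}}]\label{thm:conc}
Smoothly concordant knots have locally equivalent complexes $\CFKUV$.
\end{theorem}

\noindent
(Zemke proves a finer statement, for complexes over $\F[U,V]$ with an involution. We need only the underlying maps modulo $UV$.)

\begin{theorem}[{\cite[Theorem 1.2]{OSlens}; see also \cite[Theorem 2.10]{OSS}}]\label{thm:torus}
Let $K$ be a positive torus knot, and write its Alexander polynomial as $\sum_{i=0}^n (-1)^i s^{e_i}$ with $e_0 < \dots < e_n$. Then $\CFKUV(K) \simeq C(a_1, \dots, a_n)$, where $a_i = (-1)^{i-1}(e_i - e_{i-1})$.
\end{theorem}

\section{Spectral sequences and their properties}\label{sec:ss}

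In this section, all vector spaces are finite-dimensional over a field $k$ of characteristic two.

\subsection{Spectral sequences}\label{subsec:ss}
We first fix notation and review some standard facts.

A \emph{spectral sequence on} a vector space $X$ is a sequence of vector spaces $E_r$ with square-zero endomorphisms $d_r$, for $r \in \N$, such that
\[ E_1 = X \quad \text{and} \quad E_{r+1} = \ker d_r / \im d_r. \]
Each page is thus a subquotient $E_r = Z_r/B_r$ of $X$. For large $r$ we have $d_r = 0$, and we denote the stable subquotient by $E_\infty = Z/B$. Note that $B \subset Z$.

Suppose that $X$ and $Y$ carry spectral sequences. A \emph{morphism} is a linear map $f = f_1 \co X \to Y$ which commutes with $d_1$, whose induced map $f_2$ on $E_2$ commutes with $d_2$, and so on. It induces a map $f_\infty$ on $E_\infty$.

Over a field, homology commutes with $\otimes$ and $\Hom$. Applying this one page at a time, we obtain spectral sequences on $X \otimes Y$ and $\Hom(X,Y)$, whose pages and differentials are
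\begin{align*}
E_r(X) \otimes E_r(Y), &\qquad d_r \otimes 1 + 1 \otimes d_r, \\
\Hom(E_r(X), E_r(Y)), &\qquad h \mapsto d_r h + h d_r.
\end{align*}
If $f$ and $g$ are morphisms, then so is $f \otimes g$, and $(f \otimes g)_\infty = f_\infty \otimes g_\infty$.

\begin{lemma}\label{lem:basic}
Let $B \subset Z \subset \Hom(X,Y)$ and $B' \subset Z' \subset \Hom(Y,X)$ be the subspaces which define the limits of the spectral sequences on these two spaces.
\begin{enumerate}
\item\label{it:cycles} The elements of $Z$ are the morphisms $X \to Y$, and the elements of $B$ are the morphisms with $f_\infty = 0$.
\item\label{it:hopf} \emph{(Hopf trace formula.)} Every morphism $f \co X \to X$ has $\tr f = \tr f_\infty$.
\item\label{it:dual} Under the perfect pairing $(f,g) \mapsto \tr(gf)$ between $\Hom(X,Y)$ and $\Hom(Y,X)$, we have $Z' = B^\perp$ and $B' = Z^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
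\eqref{it:cycles} A cycle in $\Hom(E_r(X), E_r(Y))$ is the same as a chain map, and its class on the next page is the map that it induces on homology.

\eqref{it:hopf} The map $f_r$ preserves the subspaces $\im d_r \subset \ker d_r \subset E_r$, and $d_r$ identifies its action on $E_r/\ker d_r$ with its action on $\im d_r$. These two contributions to the trace cancel in characteristic two, so $\tr f_r = \tr f_{r+1}$.

\eqref{it:dual} We show that $Z'_r = B_r^\perp$ and $B'_r = Z_r^\perp$ for all $r$. This is trivial for $r=1$. If it holds for $r$, then the pairing descends to a perfect pairing of the $r$th pages, and by the proof of \eqref{it:hopf} this pairing is $\tr(g_r f_r)$. The differentials on these pages are adjoint, since
\[ \tr\big( g_r (d_r f_r + f_r d_r) \big) = \tr\big( (d_r g_r + g_r d_r) f_r \big). \]
So the kernel of each is the annihilator of the image of the other, which is the claim for $r+1$.
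\end{proof}

\subsection{Knot-like spaces}
We now consider two spectral sequences at once.

\begin{definition}
A \emph{knot-like space} is a vector space $X$ with two spectral sequences $(E^U_r, d^U_r)$ and $(E^V_r, d^V_r)$ on it, each of which has a one-dimensional limit with a chosen generator. A \emph{morphism} $f \co X \to Y$ of knot-like spaces is a linear map which is a morphism for both spectral sequences. With respect to the chosen generators, it acts on the two limits by scalars
\[ \lambda_U(f), \ \lambda_V(f) \in k. \]
We call $f$ \emph{local} if $\lambda_V(f) \neq 0$, and we write $X \sim Y$ if there are local morphisms in both directions.
\end{definition}

\noindent
The tensor product of two knot-like spaces is a knot-like space, whose chosen generators are the products of those of the factors. Both $\lambda_U$ and $\lambda_V$ are multiplicative under composition and under tensor product. The construction of $\varphi_j$ rests on the next two lemmas.

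\begin{lemma}\label{lem:compare}
For any knot-like spaces $X$ and $Y$, there is a local morphism $X \to Y$ or a local morphism $Y \to X$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:basic}, with superscripts to distinguish the two spectral sequences. The local morphisms $X \to Y$ are the elements of $Z^U \cap Z^V$ which do not lie in $B^V$, and likewise for $Y \to X$. Since $Z^V/B^V$ is one-dimensional, we may choose $f \in Z^V \setminus B^V$.

Suppose that $f = f' + f''$ with $f' \in B^U$ and $f'' \in B^V$. Then $f'$ lies both in $Z^U$ and in $Z^V \setminus B^V$, so it is a local morphism $X \to Y$.

Otherwise $f \notin B^U + B^V$, so some $g \in \Hom(Y,X)$ annihilates $B^U + B^V$ but pairs nontrivially with $f$. By Lemma~\ref{lem:basic}\eqref{it:dual}, $g$ lies in $Z'^U \cap Z'^V$ but not in $B'^V$. So $g$ is a local morphism $Y \to X$.
\end{proof}

\begin{lemma}\label{lem:ratio}
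If $X \sim Y$, then the ratio
\[ \rho(X,Y) = \lambda_U(f) / \lambda_V(f) \]
is nonzero and is the same for all local morphisms $f \co X \to Y$.
\end{lemma}

\begin{proof}
Fix a local morphism $g \co Y \to X$. Applying the trace formula to $gf$ in each of the two spectral sequences gives
\[ \lambda_U(g) \lambda_U(f) = \tr(gf) = \lambda_V(g) \lambda_V(f) \neq 0. \]
Hence $\lambda_U(f)/\lambda_V(f) = \lambda_V(g)/\lambda_U(g)$, which is nonzero and does not involve $f$.
\end{proof}

\noindent
Compositions and tensor products of local morphisms are local. Thus, whenever $X \sim Y \sim W$ and $X' \sim Y'$, we have
\begin{align}
\rho(X,W) &= \rho(X,Y)\, \rho(Y,W), \label{eq:compose} \\
\rho(X \otimes X', Y \otimes Y') &= \rho(X,Y)\, \rho(X',Y'). \label{eq:tensor}
\end{align}

\subsection{Bockstein spectral sequences}\label{subsec:bockstein}
Let $M$ be a finitely generated free complex over $\F[U]$. The short exact sequence
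\[ 0 \to M \xrightarrow{U} M \to M/U \to 0 \]
gives an exact couple, and hence the \emph{Bockstein spectral sequence} on $H_*(M/U)$; see \cite{Browder} or \cite[Chapter 10]{McCleary}. It is natural with respect to chain maps. The classes in $E_r$ are represented by the elements $x \in M$ with $\partial x \in U^r M$, and
\[ d_r [x] = [U^{-r} \partial x]. \]
We need two further properties.

First, since $\F[U]$ is a principal ideal domain, $M$ is a direct sum of copies of $\F[U]$ with zero differential and of two-generator complexes $\partial x = p(U) y$ with $p \neq 0$. Let $U^r$ be the largest power of $U$ dividing $p$. Such a two-generator summand contributes nothing if $r = 0$. Otherwise, it contributes two classes which survive to $E_r$ and cancel there. Consequently, $E_\infty$ is naturally $(H_*(M)/\text{torsion})/U$, and $d_r = 0$ unless $\F[U]/(U^r)$ is a summand of $H_*(M)$.

Second, if $\partial x = U^r y$ in $M$ and $\partial x' = U^r y'$ in $M'$, then
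\[ \partial (x \otimes x') = U^r (y \otimes x' + x \otimes y'). \]
By induction on $r$, the K\"unneth isomorphism on $E_1$ therefore identifies the Bockstein spectral sequence of $M \otimes_{\F[U]} M'$ with the tensor product of those of $M$ and $M'$.

\section{The homomorphisms}\label{sec:homs}

From now on, $k = \F(t)$ is the field of rational functions in one variable. We write $\deg \co k^\times \to \Z$ for the homomorphism $p/q \mapsto \deg p - \deg q$.

\subsection{Rescaling a differential}
Let $C$ be a knot-like complex. The Bockstein spectral sequences of $C/V$ over $\F[U]$ and of $C/U$ over $\F[V]$ both start at $H_*(C/(U,V))$. Call them $E^U$ and $E^V$, respectively. Each has limit $\F$, which has only one generator. Extending scalars, we obtain a knot-like space
\[ X_C = H_*(C/(U,V)) \otimes_\F k. \]
By Section~\ref{subsec:bockstein}, a local map $C \to C'$ induces a local morphism $X_C \to X_{C'}$, and $X_{C \otimes C'} \cong X_C \otimes X_{C'}$ as knot-like spaces.

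Fix $j \in \N$.

\begin{definition}
For a knot-like space $X$, let $X^t$ be obtained from $X$ by replacing $d^U_j$ with $t\, d^U_j$. This changes neither the kernel nor the image, so $X^t$ has the same pages as $X$. We keep all of the other differentials and both chosen generators.
\end{definition}

\noindent
A morphism $X \to Y$ is also a morphism $X^t \to Y^t$, with the same $\lambda_U$ and $\lambda_V$. Thus if $X \sim Y$, then $X^t \sim Y^t$ and
\begin{equation}\label{eq:twistratio}
\rho(X^t, Y^t) = \rho(X,Y).
\end{equation}
Moreover, since $t(d \otimes 1 + 1 \otimes d) = td \otimes 1 + 1 \otimes td$, for any $X$ and $Y$ we have
\begin{equation}\label{eq:twisttensor}
(X \otimes Y)^t = X^t \otimes Y^t.
\end{equation}

\begin{proposition}\label{prop:twist}
If $X = X_C$ for a knot-like complex $C$, then $X^t \sim X$.
\end{proposition}

\begin{proof}
The conditions for a linear map $f \co X \to X$ to be a morphism $X^t \to X$ and to be a morphism $X \to X^t$ differ only on the page $E^U_j$. There they read
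\[ d^U_j f_j = t\, f_j\, d^U_j \qquad \text{and} \qquad d^U_j f_j = t^{-1} f_j\, d^U_j, \]
respectively. Let $\sigma$ be the automorphism of $k$ with $\sigma(t) = t^{-1}$, and let it act on $X = H_*(C/(U,V)) \otimes_\F k$ through the second factor. Both spectral sequences of $X$ are defined over $\F$. So $\sigma$ acts on their pages, commutes with their differentials, and fixes the chosen generators.

It follows that $f \mapsto \sigma f \sigma$ exchanges morphisms $X^t \to X$ with morphisms $X \to X^t$. It preserves locality, because $\lambda_V(\sigma f \sigma) = \sigma(\lambda_V(f))$. Lemma~\ref{lem:compare} gives a local morphism in one of the two directions, so there is one in each.
\end{proof}

By Proposition~\ref{prop:twist} and Lemma~\ref{lem:ratio}, we may make the following definition.

\begin{definition}\label{def:phi}
For a knot-like complex $C$, let
\[ \varphi_j(C) = \deg \rho(X_C^t, X_C). \]
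For a knot $K$, let $\varphi_j(K) = \varphi_j(\CFKUV(K))$.
\end{definition}

\begin{remark}
This definition is effective. The morphisms $X_C^t \to X_C$ are the solutions of a finite linear system over $\F(t)$, and any solution with $\lambda_V = 1$ has $\deg \lambda_U = \varphi_j(C)$.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:homs} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:homs}]
Write $X = X_C$ and $Y = X_{C'}$.

\eqref{it:inv} If $C$ and $C'$ are locally equivalent, then $X^t \sim X \sim Y \sim Y^t$. By \eqref{eq:compose},
\[ \rho(X^t, X)\, \rho(X,Y) = \rho(X^t, Y) = \rho(X^t, Y^t)\, \rho(Y^t, Y). \]
Cancelling by means of \eqref{eq:twistratio} gives $\rho(X^t, X) = \rho(Y^t, Y)$.

\eqref{it:add} By \eqref{eq:twisttensor} and \eqref{eq:tensor},
\[ \rho\big( (X \otimes Y)^t, X \otimes Y \big) = \rho(X^t, X)\, \rho(Y^t, Y). \]
Now take degrees.

\eqref{it:finite} If there is no such summand, then $d^U_j = 0$ by Section~\ref{subsec:bockstein}. Hence $X^t = X$, and the identity morphism shows that $\rho(X^t, X) = 1$.

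\eqref{it:count} Let $C = C(a_1, \dots, a_n)$, so that $x_0, \dots, x_n$ is a basis of $X$. The complex $C/V$ splits into the span of $x_n$ and one two-generator summand for each horizontal arrow. Therefore each page $E^U_r$ has a subset of the $x_i$ as a basis, and $E^U_\infty$ is generated by $x_n$. The differential $d^U_r$ sends the source of each horizontal arrow of length $r$ to its target, and kills the other basis elements. The same description applies to $E^V$, with vertical arrows and with $x_0$ in place of $x_n$.

Define integers $m_i$ by $m_0 = 0$ and
\[ m_i - m_{i-1} = \begin{cases}
1 & \text{if $i$ is odd and } a_i = j, \\
-1 & \text{if $i$ is odd and } a_i = -j, \\
0 & \text{otherwise,}
\end{cases} \]
and let $f(x_i) = t^{m_i} x_i$. On a horizontal arrow of length $j$, the exponent at the source exceeds the exponent at the target by one. On every other arrow, the two exponents agree. Hence $d^U_j f_j = t f_j d^U_j$, and $f$ commutes with all of the other differentials. That is, $f$ is a morphism $X^t \to X$. It has $\lambda_V(f) = 1$ and $\lambda_U(f) = t^{m_n}$. Thus $\varphi_j(C) = m_n$, which is the stated count.
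\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems~\ref{thm:kunneth} and~\ref{thm:conc}, parts \eqref{it:inv} and \eqref{it:add} of Theorem~\ref{thm:homs} show that each $\varphi_j$ is a homomorphism $\cC \to \Z$. By part \eqref{it:finite}, only finitely many of them are nonzero on a given knot, so together they map to the direct sum.

For surjectivity we use torus knots, as in \cite{DHST}. For $p \geq 2$, the Alexander polynomial of $T_{p,p+1}$ is
\[ \frac{(1-s)(1-s^{p(p+1)})}{(1-s^p)(1-s^{p+1})} = \sum_{i=0}^{p-2} \big( s^{ip} - s^{ip+i+1} \big) + s^{p(p-1)}, \]
as one sees by writing $1 - s = (1 - s^{p+1}) - s(1 - s^p)$. The exponents on the right appear in increasing order. By Theorem~\ref{thm:torus}, $\CFKUV(T_{p,p+1})$ is homotopy equivalent to a standard complex whose odd-indexed parameters are $1, 2, \dots, p-1$. Parts \eqref{it:inv} and \eqref{it:count} of Theorem~\ref{thm:homs} then give
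\[ \varphi_j(T_{p,p+1}) = \begin{cases} 1 & \text{if } j < p, \\ 0 & \text{if } j \geq p. \end{cases} \]
As $p$ varies, these vectors form a basis of $\bigoplus_{j=1}^\infty \Z$.
\end{proof}

\begin{thebibliography}{DHST21b}

\bibitem[Bro61]{Browder}
W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961), 24--51.

\bibitem[DHST21a]{DHST}
I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021), 275--338. arXiv:1902.03333.

\bibitem[DHST21b]{DHSThomconc}
I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{Homology concordance and knot Floer homology}, arXiv:2110.14803.

\bibitem[Han26]{Hanselman}
J.~Hanselman, \emph{A curve-based survey of knot Floer homology and concordance invariants}, arXiv:2609.17739.

\bibitem[HW19]{HW}
J.~Hanselman and L.~Watson, \emph{Cabling in terms of immersed curves}, arXiv:1908.04397.

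\bibitem[Hom14]{Hom}
J.~Hom, \emph{The knot Floer complex and the smooth concordance group}, Comment. Math. Helv. \textbf{89} (2014), 537--570.

\bibitem[JM16]{JM}
A.~Juh\'asz and M.~Marengon, \emph{Concordance maps in knot Floer homology}, Geom. Topol. \textbf{20} (2016), 3623--3673.

\bibitem[Lip26]{Lipshitz}
R.~Lipshitz, \emph{On Khovanov local equivalence groups}, arXiv:2610.37595.

\bibitem[McC01]{McCleary}
J.~McCleary, \emph{A user's guide to spectral sequences}, second ed., Cambridge University Press, 2001.

\bibitem[OS04]{OSknots}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS05]{OSlens}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OSS17]{OSS}
P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017), 366--426.

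\bibitem[Pop23]{Popovic}
D.~Popovi\'c, \emph{Link Floer homology splits into snake complexes and local systems}, arXiv:2306.05546.

\bibitem[Ras03]{Rasmussen}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Zem19]{Zemke}
I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 214--265.

\end{thebibliography}

\end{document}
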